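\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\un}{\underline}
\newcommand{\wH}{\widetilde H}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{The modules realized by equivariant Moore spaces}
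\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $p$ a prime. A Moore $G$-space over $\bbF_p$ is a $G$-CW-complex in which the fixed point set of each $p$-subgroup has reduced mod $p$ homology in at most one degree. Yal\c c\i n proved that, for a $p$-group, the homology of a finite Moore $G$-space is an endo-permutation module generated by relative syzygies. We determine exactly which modules occur, for every finite group. A module is the homology of a finite Moore $G$-space if and only if it has an endosplit resolution by permutation modules. The same statement holds for lattices over the integers. We also solve both problems for finite-dimensional spaces. For $p$-groups we determine all pairs consisting of a dimension function and a finitely generated homology module.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

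Steenrod asked which modules over a finite group $G$ occur as the only nonzero reduced homology group of a $G$-space. Not all of them do, as Swan \cite{Swan} showed for finite complexes and Carlsson \cite{Carlsson} showed in general. Yal\c c\i n \cite{Yalcin} found that the question is tied to the Dade group once the fixed point sets are also required to be Moore spaces. In this paper we describe the modules realized by such spaces.

Fix a prime $p$ and put $k=\bbF_p$. Nothing is lost by this choice, since homology over any other field of characteristic $p$ is obtained by extending scalars. A \emph{super class function} is an integer-valued function on subgroups that is invariant under conjugation. We use the convention $\wH_{-1}(\emptyset;k)=k$.

\begin{definition}
Let $\un n$ be a super class function on the $p$-subgroups of $G$. A $G$-CW-complex $X$ is an \emph{$\un n$-Moore $G$-space over $k$} if $\wH_i(X^P;k)=0$ for all $p$-subgroups $P$ and all $i\neq \un n(P)$. Its \emph{homology module} is $\wH_{\un n(1)}(X;k)$.
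\end{definition}

For $p$-groups this is the definition in \cite{Yalcin}, and for other groups it is the one in \cite{GY}. The main theorem of \cite{Yalcin} states that if $G$ is a $p$-group and $X$ is finite, then the homology module is an endo-permutation module generated by relative syzygies. The \emph{relative syzygy} $\Delta(G/Q)$ is the kernel of the augmentation $k[G/Q]\to k$. Gelvin and Yal\c c\i n \cite{GY} gave versions of this theorem for arbitrary finite groups.

The strongest results so far are due to Miller, and they use the following notion of Rickard \cite{Rickard}. Let $R$ be $k$, $\bbZ_p$ or $\bbZ$, and let $M$ be an $RG$-lattice. An \emph{endosplit resolution} of $M$ is a bounded complex $C$ of finitely generated summands of permutation $RG$-modules with two properties: its homology is $M$, concentrated in one degree, and $\Hom_R(C,C)$ is equivariantly homotopy equivalent to its homology. It is an \emph{endosplit permutation resolution} if its terms are permutation modules. Miller's criterion \cite[Proposition 3.3]{MillerEndosplit} implies that the reduced chain complex of a finite Moore $G$-space is such a resolution. He also described the endosplit resolutions over $k$ in terms of relative syzygies \cite{MillerClass, MillerEndosplit}. See \cite{HY} for a recent survey.

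These results give necessary conditions. In the other direction, the constructions of \cite{Yalcin} realize classes in the Dade group, but not prescribed modules. Our main theorem gives necessary and sufficient conditions. In it, $M$ need not be finitely generated.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $M$ a $kG$-module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is the homology module of a finite-dimensional Moore $G$-space if and only if $\Delta^*\otimes_k M$ is a $p$-permutation module for some tensor product $\Delta$ of relative syzygies $\Delta(G/Q)$ and their duals, where the $Q$ are non-Sylow $p$-subgroups. For finitely generated $M$, this holds if and only if $M$ has an endosplit resolution.
\item $M$ is the homology module of a finite Moore $G$-space if and only if it has an endosplit permutation resolution.
\end{enumerate}
\end{theorem}

The necessity in (ii), and the equivalence of the two algebraic conditions in (i), are due to Miller. The new statements are the sufficiency in both parts and the necessity in (i), where finiteness is weakened to finite dimension.

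For capped modules we obtain the exact converse of Yal\c c\i n's theorem. We write $D^\Omega(S)$ for the subgroup of the Dade group of a $p$-group $S$ generated by relative syzygies. When $G$ is not a $p$-group, the next statement also uses a result of Huang \cite{Huang}.

\begin{corollary}\label{cor:capped}
Let $S$ be a Sylow $p$-subgroup of $G$, and let $M$ be a finitely generated $kG$-module such that $\Res^G_SM$ has a summand with vertex $S$. Then $M$ is the homology module of a finite-dimensional Moore $G$-space if and only if $\Res^G_SM$ is an endo-permutation module with class in $D^\Omega(S)$. If $G=S$, the space can be taken finite.
\end{corollary}

For odd $p$ the condition on the class is automatic, by Bouc's classification \cite{BoucDade}. Without a summand of vertex $S$, the conclusion of Yal\c c\i n's theorem is not sufficient for realizability (Example \ref{ex:rank3}).

For $p$-groups we can prescribe the function $\un n$ as well. Put $W_G(H)=N_G(H)/H$. For an $\un n$-Moore $G$-space $X$, let $a_X(H)$ be the rank of a maximal free $kW_G(H)$-summand of $\wH_{\un n(H)}(X^H;k)$. Let $U_H$ be the indecomposable capped endo-permutation $kH$-module with class $\Psi_H(\un n|_H)$, where $\Psi_H$ is Bouc's homomorphism (see Section \ref{sect:prelim}).

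\begin{theorem}\label{thm:pgroup}
Let $G$ be a finite $p$-group and $\un n$ a super class function.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ is a finite-dimensional $\un n$-Moore $G$-space, then
$$\wH_{\un n(1)}(X;k)\cong\bigoplus_{H}\bigl(\Ind_H^GU_H\bigr)^{\oplus a_X(H)},$$
where $H$ runs over the conjugacy classes of subgroups of $G$.
\item Let $a$ be a non-negative super class function, and let $\cF$ be the family of subgroups contained in some $H$ with $a(H)\neq0$. There is a finite-dimensional $\un n$-Moore $G$-space $X$ with $a_X=a$ if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\un n(K)\geq \un n(H)\geq-1$ whenever $K\leq H\in\cF$; and
\item if $\un n$ takes the value $-1$ on $\cF$, then $a(G)=1$, and $a(K)=0$ for all $K\neq G$ with $\un n(K)=-1$.
\end{enumerate}
In that case $X$ can be taken finite, with $\dim X^H=\un n(H)$ for all $H\in\cF$.
\end{enumerate}
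\end{theorem}

Our last theorem concerns Steenrod's problem in its original, integral form. Say that a $G$-CW-complex $X$ \emph{realizes} a $\bbZ G$-lattice $M$ if $\wH_*(X;\bbZ)$ is isomorphic to $M$, concentrated in one degree, and $X$ is a Moore $G$-space over $\bbF_p$ for every prime $p$.

\begin{theorem}\label{thm:integral}
Let $G$ be a finite group and $M$ a $\bbZ G$-lattice.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is realized by a finite-dimensional complex if and only if $\bbZ_p\otimes M$ has an endosplit resolution for every prime $p$ dividing $|G|$.
\item $M$ is realized by a finite complex if and only if $M$ has an endosplit permutation resolution.
\end{enumerate}
In both cases the complex can be taken homotopy equivalent to a wedge of spheres.
\end{theorem}

Our spaces are built by attaching cells one isotropy type at a time, following Jones \cite{Jones} and Oliver \cite{Oliver1}. The closest earlier realization theorem is that of Hambleton, Pamuk and Yal\c c\i n \cite[Theorem 8.10]{HPY}. Its input is a free complex over the orbit category, which includes the maps between the chain complexes of the various fixed point sets. An endosplit resolution does not come with such maps. We avoid them by showing that the resolution is determined by $\un n$ and by one projective $kW_G(P)$-module for each $p$-subgroup $P$. These modules can be adjusted one at a time.

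For an arbitrary finite group, this method realizes the resolution itself whenever $\un n$ is positive and strictly monotone (Theorem \ref{thm:complex}). In view of Theorem \ref{thm:pgroup}, one might expect monotonicity to suffice. Example \ref{ex:S7} shows that it does not. We leave open which resolutions with other monotone functions are realized when $G$ is not a $p$-group. This question does not affect the results on modules.

Section \ref{sect:prelim} collects background, and Section \ref{sect:algebraic} classifies the algebraic models. Theorem \ref{thm:pgroup} is proved in Section \ref{sect:pgroups}, Theorem \ref{thm:main} and its corollary in Section \ref{sect:main}, and Theorem \ref{thm:integral} in Section \ref{sect:integral}.

\section{Preliminaries on permutation modules and the Dade group}\label{sect:prelim}

Modules are not assumed to be finitely generated. A chain complex is \emph{finite} if it is bounded and its terms are finitely generated. We write $L[m]$ for the module $L$ placed in degree $m$, and $Q\leq_GP$ if $Q$ is conjugate to a subgroup of $P$.

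\begin{lemma}\label{lem:KS}
Let $T$ be a finitely generated $kG$-module, or a finite complex of $kG$-modules viewed in the homotopy category. Any summand of a direct sum of copies of $T$ is a direct sum of indecomposable summands of $T$, with uniquely determined multiplicities.
\end{lemma}

\begin{proof}
The functor $\Hom(T,-)$ commutes with direct sums. It therefore embeds the category of these summands fully faithfully in the category of projective modules over the finite-dimensional algebra $\End(T)$. Such a projective module is uniquely a direct sum of indecomposable projectives. The latter come from indecomposable summands of $T$, by the Krull--Schmidt theorem for $T$.
\end{proof}

A \emph{$p$-permutation module} is a summand of $kS$ for some $G$-set $S$. Equivalently, it is a summand of a direct sum of modules $k[G/P]$ with $P$ a $p$-subgroup. By Lemma \ref{lem:KS}, it is a direct sum of finitely generated $p$-permutation modules. Over a $p$-group it is a permutation module.

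For a $p$-subgroup $P$, the \emph{Brauer construction} of a $kG$-module $L$ is the $kW_G(P)$-module
$$L(P)=L^P\Big/\sum_{Q<P}\tr_Q^PL^Q,$$
with quotient map $\Br_P\colon L^P\to L(P)$. The following facts about $p$-permutation modules $L$ and $L'$ are standard in the finitely generated case \cite{Broue}. They hold in general because the construction commutes with direct sums and products.

\begin{enumerate}[label=(B\arabic*)]
\item We have $(kS)(P)\cong k[S^P]$, and $L(P)(R/P)\cong L(R)$ for $p$-subgroups $P\trianglelefteq R$. If $L(P)\neq0$, then $L(Q)\neq0$ for all $Q\leq P$. The module $L$ is projective if and only if $L(P)=0$ for all $P\neq1$.
\item There are natural isomorphisms $(L\otimes L')(P)\cong L(P)\otimes L'(P)$ and $L^*(P)\cong L(P)^*$.
\item For $x\in L^P$ we have $\Br_P(\tr_P^Gx)=\tr_1^{W_G(P)}\Br_P(x)$. Moreover, $\Br_R(\tr_P^Gx)=0$ unless $R\leq_GP$.
\end{enumerate}
In particular, $\wC_*(X;k)(P)\cong\wC_*(X^P;k)$ for every $G$-CW-complex $X$.

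The next lemma is well known for finite complexes; see the proof of \cite[Proposition 3.3]{MillerEndosplit}.

\begin{lemma}\label{lem:detect}
Let $C$ be a bounded complex of $p$-permutation modules with $H_i(C(P))=0$ for all $i\neq0$ and all $p$-subgroups $P$. Then $H_0(C)$ is a $p$-permutation module and $C\simeq H_0(C)[0]$.
\end{lemma}

\begin{proof}
Let $f\colon A\to B$ be a map of $kG$-modules such that every $f(P)$ is onto. By induction on $|P|$, the map $A^P\to B^P$ is onto for every $p$-subgroup $P$. By transfer from Sylow subgroups, $A^H\to B^H$ is onto for every subgroup $H$. Since $\Hom_{kG}(k[G/H],B)=B^H$, the map $f$ splits if $B$ is a $p$-permutation module.

Now let $f\colon A\to B$ be a map of $p$-permutation modules such that every $f(P)$ is injective. By (B2) and the preceding paragraph, $(B^*)^H\to(A^*)^H$ is onto for all $H$. Hence the map of coinvariants $A_H\to B_H$ is injective. For a vector space $V$ we have $\Hom_{kG}(A,k[G/H]\otimes V)=\Hom_k(A_H,V)$. Thus every map from $A$ to a permutation module extends over $B$, and $f$ is split injective.

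Apply these two statements to the differentials at the two ends of $C$. This splits off contractible summands until only degree $0$ remains.
\end{proof}

For a $p$-subgroup $Q$, let $\omega_{G/Q}(P)$ be $1$ if $P\leq_GQ$ and $0$ otherwise. The constant function $1$ and the functions $\omega_{G/Q}$, for $Q$ non-Sylow up to conjugacy, form a basis of the group of super class functions on $p$-subgroups. For non-Sylow $Q$, let $C_Q$ be the complex $k[G/Q]\to k$ in degrees $1$ and $0$. Then $C_Q(P)$ has homology only in degree $\omega_{G/Q}(P)$. Its Euler characteristic is $1$ modulo $p$, because $p$ divides $|(G/Q)^P|$.

Given $\un n=b+\sum b_Q\,\omega_{G/Q}$, put
$$E_{\un n}=k[b]\otimes\bigotimes_QC_Q^{\otimes b_Q},\qquad \Delta_{\un n}=\bigotimes_Q\Delta(G/Q)^{\otimes b_Q},$$
where negative powers mean powers of the dual. These complexes are used in \cite{MillerClass}. By (B2), the complex $E_{\un n}(P)$ has homology only in degree $\un n(P)$, and its Euler characteristic is prime to $p$. The homology of $E_{\un n}$ is $\Delta_{\un n}$.

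Suppose that $G$ is a $p$-group. We recall some facts from \cite{Dade}. A finitely generated module $M$ is an \emph{endo-permutation module} if $\End_k(M)$ is a permutation module. It is \emph{capped} if it has a summand with vertex $G$, or equivalently if $\End_k(M)(G)\neq0$. Two such modules $M$ and $N$ are \emph{compatible} if $\Hom_k(M,N)$ is a permutation module. Compatibility classes of capped modules form the Dade group, and each class contains exactly one indecomposable module. Bouc's homomorphism \cite{BoucRemark} is $\Psi_G(\un n)=[\Delta_{\un n}]$. Its image is $D^\Omega(G)$, and its kernel is the group of Borel--Smith functions \cite{BY}.

\section{Algebraic Moore complexes}\label{sect:algebraic}

\begin{definition}
An \emph{$\un n$-Moore complex} is a bounded complex $C$ of $p$-permutation $kG$-modules such that $H_i(C(P))=0$ for all $p$-subgroups $P$ and all $i\neq\un n(P)$. We put $M_P(C)=H_{\un n(P)}(C(P))$ and $M(C)=M_1(C)$.
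\end{definition}

The complex $E_{\un n}$ is an example, and so is the reduced chain complex of a finite-dimensional $\un n$-Moore $G$-space. We write $[D,C]_H$ for the group of homotopy classes of $kH$-chain maps.

\begin{proposition}\label{pro:hom}
Let $C$ and $D$ be $\un n$-Moore complexes with $D$ finite, and put $L=\Hom_k(M(D),M(C))$. Then $L$ is a $p$-permutation module and $\Hom_k(D,C)\simeq L[0]$. In particular $[D,C]_H=L^H$. Moreover,
$$L(P)\cong\Hom_k(M_P(D),M_P(C)),$$
and $\Br_P$ sends $f\in[D,C]_P$ to the induced map $M_P(f)$.
\end{proposition}

\begin{proof}
By (B2) we have $\Hom_k(D,C)(P)\cong\Hom_k(D(P),C(P))$, with $\Br_P$ sending $f$ to $f(P)$. This complex has homology $\Hom_k(M_P(D),M_P(C))$, concentrated in degree $0$. Lemma \ref{lem:detect} gives $\Hom_k(D,C)\simeq L[0]$. The other assertions follow by applying $(-)^H$ and $(-)(P)$ to this equivalence.
\end{proof}

Thus a finite Moore complex is an endosplit resolution. Conversely, if $C$ is an endosplit resolution, then $C(P)^*\otimes C(P)$ has homology only in degree $0$, so $C$ is a Moore complex by the K\"unneth formula. This is Miller's criterion.

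The next theorem extends Brou\'e's parametrization of $p$-permutation modules \cite{Broue}, which is the case $\un n=0$. For finite complexes it refines the description in \cite[Section 3]{MillerEndosplit}.

\begin{theorem}\label{thm:class}
Fix $\un n$. Let $P$ be a $p$-subgroup and $V$ an indecomposable projective $kW_G(P)$-module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Up to homotopy there is exactly one indecomposable finite $\un n$-Moore complex $D=D(P,V)$ with $M_P(D)\cong V$.
\item The module $M_R(D)$ is nonzero if and only if $R\leq_GP$. It has no nonzero projective summand unless $R$ is conjugate to $P$.
\item Every $\un n$-Moore complex is homotopy equivalent to a direct sum of complexes $D(P,V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ and $D'$ be finite $\un n$-Moore complexes, and put $W=W_G(P)$. A $kW$-map $M_P(D)\to M_P(D')$ that factors through a projective module has the form $\tr_1^W\alpha$. By Proposition \ref{pro:hom} and (B3), we conclude:

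\smallskip
$(*)$ every such map equals $M_P(f)$ for some $f\in\tr_P^G[D,D']_P$.
\smallskip

Let $D$ be indecomposable in the homotopy category. Then $[D,D]_G=\End_{kG}(M(D))$ is a local ring, so $M(D)\neq0$. Put $L=\End_k(M(D))$, and choose $P$ of maximal order with $M_P(D)\neq0$. The module $L(P)=\End_k(M_P(D))$ has zero Brauer construction at every nontrivial $p$-subgroup of $W_G(P)$, so it is projective. Hence $M_P(D)$ is projective, being a summand of $L(P)\otimes M_P(D)$.

Next let $P$ be any $p$-subgroup such that $M_P(D)$ has a nonzero projective summand, and let $e$ be a projection onto that summand. By $(*)$, $e=M_P(f)$ with $f\in\tr_P^G[D,D]_P$. Then $f$ is not nilpotent, so it is invertible. Hence $e=1$, which shows that $M_P(D)$ is an indecomposable projective module. If $R\not\leq_GP$, then $M_R(f)$ is both zero, by (B3), and invertible, so $M_R(D)=0$. If $R\leq_GP$, then $L(R)\neq0$ by (B1), so $M_R(D)\neq0$. Thus $P$ is unique up to conjugacy, and (ii) holds.

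Suppose that $D$ and $D'$ are indecomposable with $M_P(D)\cong V\cong M_P(D')$. By $(*)$, an isomorphism between these modules and its inverse lift to chain maps. Neither composite is nilpotent, so $D\simeq D'$. For existence, put $E=E_{\un n}$. The module $M_P(E\otimes k[G/P])\cong M_P(E)\otimes kW$ is nonzero and free, so it has $V$ as a summand. Some indecomposable summand of $E\otimes k[G/P]$ is therefore $D(P,V)$. This proves (i).

Finally, let $C$ be any $\un n$-Moore complex. The Euler characteristic of $E$ is prime to $p$, so $k[0]$ is a summand of $E\otimes E^*$. Hence $C$ is a summand of $E\otimes E^*\otimes C$. By Proposition \ref{pro:hom}, this is homotopy equivalent to $E\otimes L'$ for a $p$-permutation module $L'$. Now (iii) follows from Lemma \ref{lem:KS} with $T=\bigoplus_PE\otimes k[G/P]$.
\end{proof}

By (ii) and Lemma \ref{lem:KS}, the multiplicity of $D(P,V)$ in $C$ equals the multiplicity of $V$ in $M_P(C)$. So \emph{an $\un n$-Moore complex is determined up to homotopy by the projective parts of the modules $M_P(C)$.} Since $D(1,V)=V[\un n(1)]$, we obtain the following.

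\begin{corollary}\label{cor:compare}
Let $A$ and $B$ be $\un n$-Moore complexes with $M_P(A)\cong M_P(B)$ as $kW_G(P)$-modules for all $P\neq1$. Then
$$A\oplus V[\un n(1)]\simeq B\oplus V'[\un n(1)],$$
where $V$ and $V'$ are the projective parts of $M(B)$ and $M(A)$ respectively. If also $M(A)\cong M(B)$, then $A\simeq B$.
\end{corollary}

\section{Moore $G$-spaces for $p$-groups}\label{sect:pgroups}

In this section homology has coefficients in $k$. The first two lemmas are standard, and they hold for every finite group $G$.

\begin{lemma}\label{lem:smith}
Let $X$ be a finite-dimensional $G$-CW-complex, and let $Q\leq P$ be $p$-subgroups. If $\wH_i(X^Q)=0$ for all $i>m$, then the same holds for $X^P$, and $\wH_m(X^P)\to\wH_m(X^Q)$ is injective.
\end{lemma}

\begin{proof}
Using a subnormal series, we may assume that $Q=1$ and that $P=\langle g\rangle$ has order $p$. Put $C=\wC_*(X)$, and let $\rho$ and $\bar\rho$ be $1-g$ and $(1-g)^{p-1}$, in either order. The Smith sequences
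$$0\to\bar\rho C\oplus\wC_*(X^P)\to C\to\rho C\to0$$
show that $H_{i+1}(\rho C)$ maps onto $H_i(\bar\rho C)\oplus\wH_i(X^P)$ for $i>m$. By descending induction, all these groups vanish for $i>m$. Injectivity in degree $m$ follows from $H_{m+1}(\rho C)=0$.
\end{proof}

Any cellular map $S^{i-1}\to X^H$ can be used to attach an orbit of cells $G/H\times D^i$ to $X$. This adds one free $W_G(H)$-orbit of cells to $X^H$, and it changes $X^K$ only when $K\leq_GH$.

\begin{lemma}\label{lem:attach}
Suppose that $\dim X^H\leq m$, where $m\geq0$. By attaching cells $G/H\times D^i$ with $i\leq m$, we can make $X^H$ $(m-1)$-connected. Its reduced integral homology is then free abelian and concentrated in degree $m$. If $X$ is finite, finitely many cells suffice.
\end{lemma}

\begin{proof}
Make $X^H$ nonempty, and then kill $\pi_0,\dots,\pi_{m-1}$ in turn. The first nontrivial homotopy group of a finite connected complex is finitely generated.
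\end{proof}

\begin{lemma}\label{lem:remove}
Let $W\neq1$ be a $p$-group and $Y$ a finite $W$-CW-complex of dimension $m$. Suppose that $\wH_m(Y)$ has a nonzero free summand. Then we can remove a free orbit of $m$-cells so that the resulting complex $Y'$ satisfies $\wH_m(Y)\cong\wH_m(Y')\oplus kW$ and $\wH_i(Y')\cong\wH_i(Y)$ for $i\neq m$.
\end{lemma}

\begin{proof}
Let $\nu$ be the sum of the elements of $W$. There is an $m$-cycle $z$ with $\nu z\neq0$. Since $\nu$ annihilates every non-free cell, the component $u\in kW$ of $z$ on some free orbit satisfies $\nu u\neq0$. Hence $u$ is a unit. Remove this orbit. Then $\wH_m(Y)\to H_m(Y,Y')=kW$ is onto, and the long exact sequence of the pair gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pgroup}]
(i) The only indecomposable projective $kW_G(H)$-module is $kW_G(H)$. By Theorem \ref{thm:class}, $\wC_*(X)$ is homotopy equivalent to a direct sum in which $D(H,kW_G(H))$ has multiplicity $a_X(H)$. It remains to find the homology of this summand.

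Let $D_H$ be the complex $D(H,k)$ for the group $H$ and the function $\un n|_H$. It is a summand of $E_{\un n|_H}$, because $M_H(E_{\un n|_H})\neq0$. So $M(D_H)$ is an indecomposable summand of $\Delta_{\un n|_H}$. It is capped, since $\End_k(M(D_H))(H)=k$. Hence $M(D_H)\cong U_H$.

The local ring $\End_{kH}(U_H)$ maps onto $k$ under $\Br_H$, so $U_H$ is absolutely indecomposable. By Green's indecomposability theorem, $\Ind_H^GU_H$ is indecomposable. By the Mackey formula, $\Ind_H^GD_H$ is an $\un n$-Moore complex with $M_H(\Ind_H^GD_H)\cong kW_G(H)$. It is indecomposable by Proposition \ref{pro:hom}, so it is $D(H,kW_G(H))$. This proves (i).

(ii) Suppose that $X$ exists. By Theorem \ref{thm:class}(ii), $\wH_*(X^H)\neq0$ exactly when $H\in\cF$. Lemma \ref{lem:smith} then gives (a). If $\un n(H)=-1$ for some $H\in\cF$, then $X^H$ is empty. So $X^G$ is empty, $a(G)=1$, and $\cF$ contains all subgroups. Every $K\neq G$ with $\un n(K)=-1$ then has $\wH_{-1}(X^K)=k$. This module is not free, because $W_G(K)\neq1$. This gives (b).

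Conversely, assume (a) and (b). If $\un n$ takes the value $-1$ on $\cF$, start with $X=\emptyset$. Otherwise start with a wedge of $a(G)$ spheres of dimension $\un n(G)$ with trivial action; this is a point if $a(G)=0$. Now go through the conjugacy classes of proper subgroups $H\in\cF$ with $\un n(H)\geq0$, larger subgroups first. At the step for $H$ we attach only cells $G/H\times D^i$ with $i\leq m=\un n(H)$.

By (a), we have $\dim X^H\leq m$ before this step. Use Lemma \ref{lem:attach} to concentrate the reduced homology of $X^H$ in degree $m$. Let $r$ be the rank of a maximal free summand of that homology.

If $r<a(H)$, attach $a(H)-r$ more orbits of $m$-cells by constant maps, or as isolated points if $m=0$. Each orbit adds a free summand of rank one. If $r>a(H)$, apply Lemma \ref{lem:remove} to $X^H$ a total of $r-a(H)$ times. The free $W_G(H)$-cells of $X^H$ have isotropy group exactly $H$, since $N_K(H)>H$ whenever $K>H$. So the cells removed are among those just attached.

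Later steps do not change $X^H$. In the final complex, $X^H$ is a point if $H\notin\cF$, and it is empty if $H\in\cF$ and $\un n(H)=-1$. Thus $X$ is a finite $\un n$-Moore $G$-space, and $a_X=a$ by (b) and the construction. For $H\in\cF$ we have $\dim X^H\leq\un n(H)$. Equality holds because $\wH_{\un n(H)}(X^H)\neq0$.
\end{proof}

The next example shows that part (i) is strictly stronger than Yal\c c\i n's theorem, even for finite complexes.

\begin{example}\label{ex:rank3}
Let $p$ be odd and $G=(\bbZ/p)^3$. Let $H$ range over the subgroups of order $p^2$, and $A$ over those of order $p$. Fix $H_0$, and put $m_{H_0}=1$ and $m_H=0$ for $H\neq H_0$. Define
$$M=\bigoplus_H\Ind_H^G\Omega^{2m_H}_Hk,$$
where $\Omega_H$ is the Heller operator of $kH$. The restriction of $\Omega_H^{2m_H}k$ to a subgroup of order $p$ is $k$ plus a free module. So $M$ is an endo-permutation module by the Mackey formula. The source of each summand is generated by relative syzygies.

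Suppose that $M$ is the homology module of a finite-dimensional $\un n$-Moore $G$-space. Comparing vertices and sources in Theorem \ref{thm:pgroup}(i) gives $U_H\cong\Omega_H^{2m_H}k$. Hence $\un n|_H-2m_H\,\omega_{H/1}$ is a Borel--Smith function. Borel's formula for $H$ reads
$$2m_H=\un n(1)+p\,\un n(H)-\sum_{A<H}\un n(A).$$
Sum over the $p+1$ subgroups $H$ that contain a given $A_0$. This gives
$$2\sum_{H>A_0}m_H\equiv\un n(1)-\sum_A\un n(A)\pmod p.$$
The right side does not depend on $A_0$. The left side is $2$ if $A_0<H_0$ and $0$ otherwise. So $M$ is not realized.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

Now $G$ is an arbitrary finite group. We first show how to change a homology module by free summands.

\begin{lemma}\label{lem:exchange}
Let $R$ be $\bbF_p$ or $\bbZ$, and let $m\geq1$. Suppose that $X^H$ is $(m-1)$-connected and has reduced $R$-homology only in degree $m$. Suppose also that $H_m(X^H;R)\oplus F\cong M\oplus F'$, where $F$ and $F'$ are free $RW_G(H)$-modules. Then by attaching cells $G/H\times D^m$ and $G/H\times D^{m+1}$ we can make $\wH_*(X^H;R)$ isomorphic to $M[m]$. Finitely many cells suffice if $F$ and $F'$ are finitely generated.
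\end{lemma}

\begin{proof}
Attach one orbit of $m$-cells by a constant map for each basis element of $F$. The homology becomes $M\oplus F'$. By the Hurewicz theorem, each basis element of $F'$ is represented by a map $S^m\to X^H$. Attach orbits of $(m+1)$-cells along these maps. The boundary map of the resulting pair is the inclusion $F'\to M\oplus F'$, which gives the result.
\end{proof}

For a finite complex $C$, let $\Lambda(C)=\sum(-1)^i[C_i]$ be its Lefschetz invariant in the split Grothendieck group of finitely generated $p$-permutation modules. It is a homotopy invariant and commutes with the Brauer construction. The Burnside ring $B(G)$ maps to this Grothendieck group by $[S]\mapsto[kS]$.

We carry out the construction for several primes at once, as this is needed in Section \ref{sect:integral}. Fix the following data:
\begin{itemize}
\item a nonempty set of primes $\pi$, and the set $\cP$ of subgroups of $G$ that are $p$-groups for some $p\in\pi$;
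\item a super class function $\un n\geq1$ on $\cP$ that is \emph{strictly monotone}, meaning that $\un n(Q)>\un n(P)$ whenever $Q<P$;
\item for each $p\in\pi$, an $\un n$-Moore complex $C_p$ of $\bbF_pG$-modules.
\end{itemize}
We call the data \emph{finite} if every $C_p$ is finite and there is one element $\beta\in B(G)$ that maps to $\Lambda(C_p)$ for all $p\in\pi$.

\begin{proposition}\label{pro:build}
Put $n=\un n(1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an $(n-1)$-connected $G$-CW-complex $Z$ of dimension at most $n$, with a fixed vertex, such that
\begin{equation}\label{eq:match}
\wH_*(Z^P;\bbF_p)\cong H_*(C_p(P))
\end{equation}
as graded $\bbF_pW_G(P)$-modules, for all $p\in\pi$ and all $p$-subgroups $P\neq1$.
\item If $\pi=\{p\}$, we can attach free cells of dimensions $n$ and $n+1$ to $Z$ so that \eqref{eq:match} also holds for $P=1$.
\end{enumerate}
If the data are finite, both complexes can be taken finite.
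\end{proposition}

\begin{proof}
Start with a point $X$. If the data are finite, write $\beta=\sum b_H[G/H]$ and enlarge $X$ as follows. For each conjugacy class of subgroups $H\notin\cP$, add $b_H$ orbits $G/H$ of isolated vertices if $b_H>0$. Add $-b_H$ orbits $G/H$ of loops at the base point if $b_H<0$.

Now treat the conjugacy classes in $\cP$, larger subgroups first. At the step for $P$ we attach only cells $G/P\times D^i$ with $i\leq\un n(P)+1$. This does not change the fixed point sets of the subgroups treated earlier. Assume that $X$ satisfies \eqref{eq:match} for those subgroups, and put $m=\un n(P)$ and $W=W_G(P)$.

Every cell of $X^P$ either has dimension at most $1$, or has isotropy group $R>P$ in $\cP$ and dimension at most $\un n(R)+1\leq m$. So Lemma \ref{lem:attach} applies, and we make $X^P$ $(m-1)$-connected of dimension at most $m$. If $P=1$, the result is the complex $Z$ of (i). It remains to finish the step when $P$ is a nontrivial $p$-group, or when $P=1$ and $\pi=\{p\}$.

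Put $A=\wC_*(X^P;\bbF_p)$ and $B=C_p(P)$. Both are Moore complexes for $W$ and the function $R/P\mapsto\un n(R)$. By the inductive hypothesis, they have isomorphic homology modules at every nontrivial $p$-subgroup of $W$. Corollary \ref{cor:compare} gives projective $\bbF_pW$-modules $V$ and $V'$ with
\begin{equation}\label{eq:AB}
A\oplus V[m]\simeq B\oplus V'[m].
\end{equation}
It suffices to find a module $V''$, finitely generated if the data are finite, such that $V\oplus V''$ and $V'\oplus V''$ are both free. Lemma \ref{lem:exchange} then changes the homology of $X^P$ into that of $B$. In general, a free module $V''$ of large infinite rank has this property, by the Eilenberg swindle.

Suppose that the data are finite. Let $\widetilde\chi(X)\in B(G)$ be the alternating sum of the $G$-sets of cells of $X$, minus $[G/G]$. By the choice of the initial complex,
$$\widetilde\chi(X)-\beta=\sum_{Q\in\cP}c_Q[G/Q],$$
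where the sum is over conjugacy classes. Let $R$ be a subgroup treated earlier, say a $q$-group. By \eqref{eq:match}, the marks of $\widetilde\chi(X)$ and $\beta$ at $R$ both equal the Euler characteristic of $C_q(R)$. So the displayed element has mark $0$ at $R$. Descending induction on $|Q|$ now gives $c_Q=0$ for all $Q$ treated earlier.

Taking $P$-fixed points, we obtain $\Lambda(A)-\Lambda(B)=c_P[\bbF_pW]$. By \eqref{eq:AB}, the difference $[V']-[V]$ is a multiple of $[\bbF_pW]$. Choose a finitely generated $V''$ with $V\oplus V''$ free. Then $V'\oplus V''$ is stably free, and hence free by the Krull--Schmidt theorem. This completes the step.
\end{proof}

\begin{theorem}\label{thm:complex}
Let $C$ be an $\un n$-Moore complex of $kG$-modules, where $\un n\geq1$ is strictly monotone. Then $C\simeq\wC_*(X;k)$ for some finite-dimensional $G$-CW-complex $X$. If $C$ is finite, then $X$ can be taken finite if and only if $\Lambda(C)$ lies in the image of $B(G)$.
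\end{theorem}

\begin{proof}
Apply Proposition \ref{pro:build}(ii) and then Corollary \ref{cor:compare}. The condition on $\Lambda(C)$ is necessary because the chain modules of a finite $G$-CW-complex are finitely generated permutation modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be the sum of $s$ copies of the regular representation $\bbC G$, and give its one-point compactification $S^U$ a finite $G$-CW-structure. Then $\wC_*(S^U;k)$ is a Moore complex for the function $P\mapsto2s|G:P|$, and its homology is the trivial module. Tensoring a Moore complex $C$ with it does not change $M(C)$. For large $s$, it makes the function $\un n$ positive and strictly monotone. It also preserves the property of being a finite complex of permutation modules.

Part (ii) now follows from Theorem \ref{thm:complex}, since the endosplit resolutions are exactly the finite Moore complexes. The same theorem shows that the homology modules of finite-dimensional Moore $G$-spaces are exactly the modules $M(C)$, where $C$ is any Moore complex.

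If $M=M(C)$ for an $\un n$-Moore complex $C$, then $\Delta_{\un n}^*\otimes M$ is a $p$-permutation module by Proposition \ref{pro:hom}. Conversely, suppose that $L=\Delta^*\otimes M$ is a $p$-permutation module, with $\Delta$ as in the statement. We have $\Delta=M(E)$, where $E$ is the corresponding tensor product of complexes $C_Q$ and their duals. The dimension of $\Delta$ is prime to $p$, so $M$ is a summand of $\Delta\otimes L=M(E\otimes L)$.

By Theorem \ref{thm:class}, the last module is a direct sum of modules $M(D(P,V))$, all for the same function $\un n$. These are indecomposable by Proposition \ref{pro:hom}. By Lemma \ref{lem:KS}, $M$ is also a direct sum of such modules. So $M=M(C)$, where $C$ is a direct sum of complexes $D(P,V)$. If $M$ is finitely generated, the sum is finite, and $C$ is an endosplit resolution of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:capped}]
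Suppose that $M=M(C)$ for a finite $\un n$-Moore complex $C$. By Proposition \ref{pro:hom}, $\Res^G_SM$ is an endo-permutation module compatible with $\Delta_{\un n|_S}$. So its class lies in $D^\Omega(S)$.

Conversely, suppose that $\Res^G_SM$ is an endo-permutation module with class $x\in D^\Omega(S)$. Since $M$ is a $kG$-module, $x$ is stable under $G$-fusion. Huang \cite[Proposition 3.8]{Huang} proved that every fusion-stable element of $D^\Omega(S)$ is the image under $\Psi_S$ of a fusion-stable super class function. Thus $x=\Psi_S(\un n|_S)$ for a super class function $\un n$ on the $p$-subgroups of $G$. By Proposition \ref{pro:hom}, $\Res^G_S\Delta_{\un n}$ is compatible with $\Delta_{\un n|_S}$, so it also has class $x$. Hence $\Delta_{\un n}^*\otimes M$ restricts to a permutation $kS$-module, and Theorem \ref{thm:main}(i) applies. If $G=S$, every endosplit resolution is a permutation resolution, so Theorem \ref{thm:main}(ii) applies.
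\end{proof}

\begin{remark}
In the construction for Theorem \ref{thm:main}(i), $X^H$ is a point whenever $H$ is not a $p$-group. So that statement is unchanged if all fixed point sets are required to be Moore spaces. We make no such claim for (ii).

The two parts do differ. A nontrivial one-dimensional module for $\bbZ/3$ over $\bbF_7$ satisfies (i). It does not satisfy (ii), because its Brauer character is not rational.

Finite dimension cannot be dropped. If $X$ is any $G$-CW-complex with reduced homology in one degree, then $X\times EG$ is a Moore $G$-space with the same homology. This homology need not be an endo-permutation module, even for a $p$-group \cite[Section 4]{Yalcin}.
\end{remark}

We now show that strict monotonicity in Theorem \ref{thm:complex} cannot be weakened to monotonicity. The example is suggested by Grodal's description of endotrivial modules by local systems on the poset of $p$-subgroups \cite{Grodal}.

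\begin{example}\label{ex:S7}
Let $G=\Sigma_7$ and $p=3$, and let $\un n$ be constant with any value $m$. Put $A=\langle(123)\rangle$ and $S=\langle(123),(456)\rangle$. Then $N_G(A)=\Sigma_3\times\Sigma_4$ and $N_G(S)=\Sigma_3\wr C_2$, and these two subgroups generate $G$. Let $\theta$ be the one-dimensional $kN_G(S)$-module with kernel $\Sigma_3\times\Sigma_3$. It is projective over $W_G(S)$. Put $C=D(S,\theta)$.

The module $M_A(C)$ has no nonzero projective summand, by Theorem \ref{thm:class}(ii). The group $N_G(A)\cap N_G(S)=\Sigma_3\times\Sigma_3$ acts trivially on $M_S(C)=\theta$. So the Moore complexes $C(A)$ and $k[m]$ for $W_G(A)$ have the same projective parts at all $3$-subgroups. Hence $M_A(C)$ is the trivial module $k$.

Suppose that $C\simeq\wC_*(X;k)$ with $X$ finite-dimensional. By Lemma \ref{lem:smith}, the maps
$$\wH_m(X^S;k)\to\wH_m(X^A;k)\to\wH_m(X;k)$$
are injective. The first two spaces are one-dimensional, so they have the same image $\ell$ in the third. The line $\ell$ is invariant under $N_G(S)$ and $N_G(A)$, and hence under $G$. The transposition $(12)\in N_G(A)$ acts trivially on $\ell$, so all of $\Sigma_7$ acts trivially. But $N_G(S)$ acts by $\theta$, which is a contradiction.
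\end{example}

\section{Integral Moore $G$-spaces}\label{sect:integral}

We need three lemmas for Theorem \ref{thm:integral}. The first uses Maranda's averaging argument for lifting maps of lattices. We write $N/p$ for $N/pN$.

\begin{lemma}\label{lem:lift}
Let $X$ be a finite-dimensional $\un n$-Moore $G$-space over $\bbF_p$. Suppose that its reduced integral homology is a free abelian group $N$, concentrated in degree $n=\un n(1)$. Let $\widehat C$ be a finite complex of summands of permutation $\bbZ_pG$-modules such that $\widehat C/p$ is an $\un n$-Moore complex, and put $\widehat M=H_n(\widehat C)$. Then every $\bbF_pG$-map $\widehat M/p\to N/p$ lifts to a $\bbZ_pG$-map $\widehat M\to\bbZ_p\otimes N$.
\end{lemma}

\begin{proof}
By the universal coefficient theorem, $\widehat M$ is a lattice and is the only homology of $\widehat C$. The complex $D=\Hom_{\bbZ_pG}(\widehat C,\wC_*(X;\bbZ_p))$ is torsion-free. Since the fixed points of a permutation module have a basis of orbit sums, we have
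$$D/p^r=\Hom_{\bbZ_pG}(\widehat C,\wC_*(X;\bbZ/p^r)).$$
By Proposition \ref{pro:hom}, $H_0(D/p)=\Hom_{\bbF_pG}(\widehat M/p,N/p)$ and $H_{-1}(D/p)=0$. By induction, $H_{-1}(D/p^r)=0$ for all $r$, and so $H_0(D/p^r)\to H_0(D/p)$ is onto. Thus the given map lifts to an equivariant map $\widehat M/p^r\to N/p^r$ for every $r$.

Choose $r$ so that $p^r$ does not divide $|G|$, and lift this last map to a $\bbZ_p$-linear map $\varphi\colon\widehat M\to\bbZ_p\otimes N$. Then $\sum_gg\varphi g^{-1}\equiv|G|\varphi\pmod{p^r}$. Dividing the sum by $|G|$ gives an equivariant map congruent to $\varphi$ modulo $p$.
\end{proof}

\begin{lemma}\label{lem:Zhom}
Let $A$ and $B$ be finite complexes of summands of permutation $\bbZ G$-modules. Suppose that, for every prime $p$, the reductions $A/p$ and $B/p$ are Moore complexes for the same function. Then $D=\Hom_\bbZ(A,B)$ is equivariantly homotopy equivalent to $H_0(D)[0]$.
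\end{lemma}

\begin{proof}
For $H\leq G$, the complex $D^H$ is a finite complex of free abelian groups, and $D^H/p=(D/p)^H$. By Proposition \ref{pro:hom}, this has homology only in degree $0$ for every $p$. Hence $H_i(D^H)=0$ for $i\neq0$. As in Lemma \ref{lem:detect}, we can split off contractible summands to remove the terms of $D$ in negative degrees. The same argument for the dual complex removes the terms in positive degrees.
\end{proof}

The third lemma will remove the finiteness obstruction. The connection between such obstructions and permutation lattices goes back to Oliver \cite{Oliver2}. Let $U$ be the sum of $s\geq1$ copies of $\bbC G$, and put $n=2s|G|$.

\begin{lemma}\label{lem:transfer}
Let $Q$ be a projective $\bbZ G$-module with $Q\oplus\bbZ S\cong\bbZ S'$, where $S$ and $S'$ are finite $G$-sets. Then there is a finite $(n-1)$-connected based $G$-CW-complex $Y$ such that $\wH_*(Y;\bbZ)\cong Q[n]$ and $Y^P$ is $\bbF_p$-acyclic for every prime $p$ and every $p$-subgroup $P\neq1$.
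\end{lemma}

\begin{proof}
Let $\varphi\colon\bbZ S\to\bbZ S'$ be a split injection with cokernel $Q$. We claim that some based $G$-map $f\colon S_+\wedge S^U\to S'_+\wedge S^U$ induces $\varphi$ on $H_n$.

For each orbit $G/H\subseteq S$, we need an $H$-map $S^U\to S'_+\wedge S^U$ with prescribed homology class in $(\bbZ S')^H$. Since $U^G\neq0$, such maps can be added and subtracted. So it suffices to realize the sum of the elements of one $H$-orbit $O\subseteq S'$. Embed $O$ equivariantly in $U$, and collapse the complement of small discs around its points. The resulting map $S^U\to O_+\wedge S^U$ has the required class.

Make $f$ cellular, and let $Y$ be its reduced mapping cone. It is simply connected and has the stated homology. Modulo $p$, the chain map of $f$ and the map $\varphi\otimes\mathrm{id}$ are maps between Moore complexes for the same function, and they agree on homology. By Proposition \ref{pro:hom} they are homotopic. Hence
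$$\wC_*(Y;\bbF_p)\simeq(Q/p)\otimes\wC_*(S^U;\bbF_p).$$
The right side consists of projective modules, so its Brauer construction at any $P\neq1$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
We may assume that $G\neq1$ and $M\neq0$.

\emph{Necessity.} If a finite complex $X$ realizes $M$, then $\wC_*(X;\bbZ)$ is an endosplit permutation resolution by Lemma \ref{lem:Zhom}.

Suppose that $X$ is only finite-dimensional. Since $M/p$ is finitely generated, Theorem \ref{thm:class} shows that $\wC_*(X;\bbF_p)$ is homotopy equivalent to a finite Moore complex $C$. Every endosplit resolution over $\bbF_p$ lifts to one over $\bbZ_p$ \cite[Proposition 7.1]{Rickard}. Let $\widehat C$ be such a lift of $C$, with homology $\widehat M$. By Lemma \ref{lem:lift}, the isomorphism $\widehat M/p\cong M/p$ lifts to a map $\widehat M\to\bbZ_p\otimes M$. This is an isomorphism by Nakayama's lemma.

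\emph{Sufficiency.} Let $\pi$ be the set of primes dividing $|G|$. In case (i), choose an endosplit resolution $\widehat C_p$ of $\bbZ_p\otimes M$ for each $p\in\pi$. In case (ii), choose an endosplit permutation resolution $C$ of $M$, and put $\widehat C_p=\bbZ_p\otimes C$.

Shift these complexes so that their homology lies in degree $0$, and tensor them with $\wC_*(S^U;\bbZ)$ for large $s$. We keep the same notation. The reductions $C_p=\widehat C_p/p$ are now data as in Proposition \ref{pro:build}, with $\un n(1)=n=2s|G|$. In case (ii) the data are finite, with $\beta$ the alternating sum of permutation bases of the terms of $C$. Let $Z$ be the complex given by Proposition \ref{pro:build}(i), and put $N=H_n(Z;\bbZ)$. This is a free abelian group.

By Corollary \ref{cor:compare}, for each $p\in\pi$ there is a map $M/p\to N/p$ that is an isomorphism in the stable module category. By Lemma \ref{lem:lift}, it lifts to an element of
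$$\Hom_{\bbZ_pG}(\bbZ_p\otimes M,\bbZ_p\otimes N)=\bbZ_p\otimes\Hom_{\bbZ G}(M,N).$$
So it is the reduction of a $\bbZ G$-map. By the Chinese remainder theorem, one map $f\colon M\to N$ has the required reduction for all $p\in\pi$.

Choose a $\bbZ$-split embedding $\iota$ of $M$ in a finitely generated free $\bbZ G$-module $F$. Let $Q$ be the cokernel of $(f,\iota)\colon M\to N\oplus F$. Then $Q$ is $\bbZ$-free. For $p\in\pi$, the reduction of $(f,\iota)$ is injective and is a stable isomorphism, so $Q/p$ is projective. Multiplication by $|G|$ is therefore invertible on the Tate cohomology of every subgroup with coefficients in $Q$. Thus $Q$ is cohomologically trivial, and it is projective by \cite[Theorem VI.8.10]{Brown}. Hence
$$N\oplus F\cong M\oplus Q.$$

In case (i), add a free module of large infinite rank to both sides, so that $Q$ is replaced by a free module. Lemma \ref{lem:exchange}, with $H=1$ and $R=\bbZ$, then gives a complex with homology $M$. Only free cells are added, so this complex realizes $M$.

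In case (ii), attach free $n$-cells trivially so that $H_n(Z;\bbZ)\cong M\oplus Q$, where $Q$ is finitely generated. Put $A=\wC_*(Z;\bbZ)$ and $B=C\oplus Q[n]$. Lemma \ref{lem:Zhom} applies to each pair of these complexes. It shows that homotopy classes of maps between them correspond bijectively to $\bbZ G$-maps between their homology modules. Hence $A\simeq B$.

The mapping cone of this equivalence is contractible, so the sum of its even terms is isomorphic to the sum of its odd terms. This gives $Q\oplus\bbZ S_1\cong\bbZ S_2$ for finite $G$-sets $S_1$ and $S_2$. Choose $Q'$ such that $F'=Q\oplus Q'$ is finitely generated and free. Then $Q'\oplus\bbZ S_2\cong F'\oplus\bbZ S_1$ is a permutation module.

Let $Y$ be the complex given by Lemma \ref{lem:transfer} for $Q'$. The wedge $Z\vee Y$ is finite and $(n-1)$-connected, with reduced homology $(M\oplus F')[n]$. For a $p$-subgroup $P\neq1$, its fixed point set has the same mod $p$ homology as $Z^P$. Lemma \ref{lem:exchange} removes $F'$ using finitely many free cells, and the result realizes $M$.

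In both cases the final complex is simply connected, with free abelian reduced homology in a single degree. It is therefore homotopy equivalent to a wedge of spheres.
\end{proof}

\begin{remark}
G\'omez and Miller \cite{GM} show that an integral endotrivial complex need not come from a homotopy representation. This is consistent with Theorem \ref{thm:integral}. We control only the mod $p$ homology of the fixed point sets of nontrivial $p$-subgroups, whereas a homotopy representation has spheres as all its fixed point sets.
\end{remark}

\end{document}
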